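\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title{Kink movement on a slowly varying background over very long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The motion of a sine-Gordon kink is studied in a medium whose dispersion coefficient $\F(x)$ varies, with arbitrary contrast, over a long distance $1/\delta$. An effective model with one degree of freedom is constructed to every order in $\delta$. For suitably prepared initial data it is proved to describe the field up to times $\delta^{-N}$, for any $N$ and at relativistic velocities. With damping as weak as $\delta^N$ and a bias current of comparable size, the description holds for all times. The proof rests on an adiabatic invariant of the radiation and needs no dispersive estimates. The first correction to the relativistic particle equation is obtained explicitly. In the conservative case it gives $\dot x_0^2=\F\,(1-\frac{\pi^2}{24}\F''-I\F)$, with $I$ constant. This equation predicts the frequency of a trapped kink with relative error $O(\delta^4)$, whereas the error of the known model with two degrees of freedom is of order $\delta^2$. The choice of initial conditions is also discussed.
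\end{abstract}

\section{Introduction}

Solitary waves keep their shape as they travel, and for this reason they can often be treated as particles. The kink of the sine-Gordon (sG) equation is a standard example \cite{CKW}. In a long Josephson junction it carries one quantum of magnetic flux, and it can be steered by a bias current \cite{MS} or by the shape of the junction \cite{BCS}. In applications the kink may cross an inhomogeneity a great many times. It therefore matters both how accurate a particle description is and how long it remains so.

Dobrowolski, Gatlik and Kevrekidis \cite{DGK} considered the sG equation with a position-dependent dispersion coefficient, damping and bias. They proposed an ansatz with two collective coordinates, the position and the inverse width. In their simulations the resulting ordinary differential equations follow the field closely, even for strong inhomogeneities and fast kinks, provided that the medium is smooth on the scale of the kink. The approach was later extended to time-dependent coefficients \cite{DGBK} and to the $\phi^4$ model \cite{GDCK}. The evidence in these works is numerical, and they give no error bounds.

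Rigorous results are known mostly on the time scale of a single passage. Stuart \cite{Stuart92} justified the modulation equations of a kink under a slowly varying force up to times of order $1/\delta$. The same scale is reached for solitons on slowly varying metrics \cite{Stuart04,Yang}. For the nonlinear Schr\"odinger equation, Holmer and Zworski \cite{HZ} reach $\delta^{-1}\log(1/\delta)$, and a fixed power of $1/\delta$ is known for confining potentials \cite{JFGS}. Mashkin \cite{M1,M2} corrected the manifold of sG kinks to all orders under a small static force. His results concern slow kinks whose center stays in a fixed bounded interval. The closest result on all polynomial time scales is due to Bambusi and Maspero \cite{BM}. They show that the mechanical energy of a three-dimensional Schr\"odinger soliton in a small decaying potential is almost conserved. This controls the orbit in the axially symmetric case, but not the position along it. Their proof uses Strichartz estimates and excludes threshold resonances. The sG kink has such a resonance, and a periodic background does not decay.

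In the present work we justify a particle description of the model of \cite{DGK} with an error smaller than any prescribed power of $\delta$, for times longer than any prescribed power of $1/\delta$ (Theorems \ref{main} and \ref{cons}). With weak damping the restriction on time disappears (Theorem \ref{diss}). We know of no earlier result of this kind for kinks. We also obtain an explicit equation with one degree of freedom and show that it gives the oscillation frequency more accurately than the model of \cite{DGK}, by a factor $\delta^2$ (Proposition \ref{freq}).

The obstacle to long times is that the usual Lyapunov functional, the energy of the radiation in the frame of the kink, can change by a fixed fraction in each passage. We use the number of radiation quanta instead. Its adiabatic invariance is familiar from field theory in an expanding universe \cite{Parker}. Adiabatic invariants have been used for small waves with a slowly varying speed \cite{GHL} and for finite-dimensional slow manifolds \cite{BH}. We construct ours by adapting the superadiabatic iteration of linear adiabatic theory \cite{Nenciu,JP,Joye}. The corrected ansatz is in the spirit of \cite{M1}, and its coefficients are computed in the normal coordinates used for domain walls \cite{CG}.

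The paper is organized as follows. The second section presents the field model. The third contains the effective description and the main estimate. The fourth treats the conservative case and the comparison with \cite{DGK}. The fifth discusses initial conditions, and the sixth treats dissipation. The last section collects conclusions and open problems. The coefficients and the adiabatic invariant are derived in two appendices.

\section{Model Setup}

We consider, on the whole line, the equation
\begin{equation}\label{sg}
\partial_t^2\phi+\alpha\partial_t\phi-\partial_x(\F(x)\partial_x\phi)+\sin\phi=-\Gamma,\qquad \F(x)=F(\delta x).
\end{equation}
The function $F$ is smooth, bounded together with all its derivatives, and $\inf F>0$. It need not be close to a constant. The periodic background of \cite{DGK} is $F(X)=1+\varepsilon\sin X$ with $\delta=\pi/12$. The damping and the bias current are constants which satisfy, for some fixed $C_0$,
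\begin{equation}\label{par}
\alpha=\delta a,\qquad \Gamma=\delta G,\qquad 0\le a\le C_0,\qquad |G|\le C_0a .
\end{equation}
The last condition keeps the terminal velocity of \cite{MS} below the limiting speed. The conservative case $a=G=0$ is included, and $a,G$ may depend on $\delta$. The vacuum is $\beta=-\arcsin\Gamma$.

It is convenient to measure distance by travel time. Put
\[
y=\int_0^x\frac{dx'}{\sqrt{\F(x')}},\qquad w(\delta y)=\sqrt{\F(x)},\qquad b=\frac{w'}{w}.
\]
The functions $w$ and $b$ do not depend on $\delta$, and distances in $x$ and $y$ are comparable. Equation \eqref{sg} becomes that of a junction of variable width,
\begin{equation}\label{sgy}
\phi_{tt}+\alpha\phi_t-\phi_{yy}-\delta\, b(\delta y)\phi_y+\sin\phi=-\Gamma .
\end{equation}

Let $K(r)=4\arctan e^r$, so that $K'=2\sech r$, and let $L=-\partial_r^2+\cos K$. The spectrum of $L$ is $\{0\}\cup[1,\infty)$, and its kernel is spanned by $K'$. We shall need
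\[
\int K'=2\pi,\qquad\int K'^2=8,\qquad\int r^2K'^2=\tfrac23\pi^2 .
\]
We write $\|\cdot\|_E$ for the norm of $H^1\times L^2$, and $\|\cdot\|$ for the weaker norm of $\HH=H^{1/2}\times H^{-1/2}$, both in the variable $y$. The initial data are such that $(\phi-\beta-K,\phi_t)\in H^2\times H^1$. Since the sine is globally Lipschitz, the solution exists for all times and stays in this class. No bound on the $H^2\times H^1$ norm will be used.

\section{Effective description and its range of validity}

\subsection{The ansatz}

The state of the kink is $m=(Y,v)$, its position and velocity in the coordinate $y$. If $x_0$ corresponds to $Y$, then $v=\dot x_0/\sqrt{\F(x_0)}$. We set $Q=\delta Y$, $s=y-Y$, $\gamma=(1-v^2)^{-1/2}$ and $\zeta=\partial_s[K(\gamma s)]$. The ansatz and the effective model of order $n$ are
\begin{gather}
\Phi=\beta+K(\gamma s)+\sum_{j=1}^n\delta^j\varphi_j(s;Q,v),\label{ansatz}\\
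\dot m=\ff(m):=(v,\ \delta f),\qquad f=\sum_{j=0}^{n-1}\delta^jf_j(Q,v).\label{model}
\end{gather}
Along \eqref{model} the time derivative is $\D_t=-v\partial_s+\delta\D$, where $\D=v\partial_Q+f\partial_v$.

We say that a function is $O_{\mathcal S}(\delta^j)$ if, after division by $\delta^j$, it and each of its derivatives in $Q,v$ are bounded in the Schwartz space of the variable $s$. The bounds are to be uniform in $Q\in\R$, in $v$ from compact subsets of $(-1,1)$, and in the parameters \eqref{par}.

\begin{lemma}\label{formal}
There are unique $\varphi_j=O_{\mathcal S}(1)$ and $f_j$, independent of $\delta$ and $n$ for given $a,G$, such that for every $n\ge1$
\[
\rho:=\D_t^2\Phi+\alpha\D_t\Phi-\Phi_{ss}-\delta b(Q+\delta s)\Phi_s+\sin\Phi+\Gamma=O_{\mathcal S}(\delta^{n+1})
\]
and $\Phi|_{s=0}=\pi+O(\delta^{n+1})$. The $f_j$ are bounded with all derivatives in the same uniform sense, and they vanish for odd $j$. If $F$ is periodic, all coefficients are periodic in $Q$.
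\end{lemma}

\begin{proof}
We have
\begin{equation}\label{shift}
\sin\Phi+\Gamma=\cos\beta\,\sin(\Phi-\beta)+\Gamma\,(1-\cos(\Phi-\beta)),
\end{equation}
and each $\delta$-derivative of $b(Q+\delta s)$ costs one power of $s$. Hence $\rho$ is a smooth function of $\delta$ with Schwartz values, and it suffices to cancel its Taylor coefficients. The zeroth one vanishes. Since $\D_t^2=v^2\partial_s^2-\delta(f\partial_s+2v\partial_s\D)+\delta^2\D^2$, the $j$-th one vanishes when
\[
\big(-\gamma^{-2}\partial_s^2+\cos K(\gamma s)\big)\varphi_j=f_{j-1}\,(\zeta+2v\partial_v\zeta)+g_j .
\]
Here $g_j=O_{\mathcal S}(1)$ involves only $\varphi_i$ with $i<j$ and $f_i$ with $i<j-1$. The operator on the left is $L$ in the variable $r=\gamma s$. The equation $Lu=g$ with Schwartz $g$ has a Schwartz solution exactly when $\int gK'=0$, namely
\[
u(r)=-K'(r)\int_0^r K'(r')^{-2}\int_{-\infty}^{r'}gK'\,dr''\,dr'+\text{const}\cdot K'(r).
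\]
The solvability condition determines $f_{j-1}$, because
\begin{equation}\label{mass}
\int\zeta(\zeta+2v\partial_v\zeta)\,ds=\partial_v\Big(v\int\zeta^2ds\Big)=\partial_v(8\gamma v)=8\gamma^3 .
\end{equation}
The condition at $s=0$ determines the constant, because $K'(0)\ne0$. Finally, the problem is invariant under $(s,\delta,\Phi)\mapsto(-s,-\delta,2\pi-\Phi)$. By uniqueness, $f$ is even in $\delta$.
\end{proof}

The first two nonzero coefficients are computed in Appendix A. They define what we call the \emph{explicit model},
\begin{equation}\label{expl}
\begin{gathered}
\dot Y=v,\qquad \gamma^3\dot v=\delta k_0+\delta^3k_2,\qquad k_0=\tfrac\pi4G-\gamma(av+b),\\
k_2=-\frac{\pi^2}{12}\Big(k_0^3+\frac12\gamma^3b''\Big)-\frac{G}{8}\Big(c_1(\gamma^2b'-k_0^2)+c_2G^2\Big).
\end{gathered}
\end{equation}
Here $b$ is evaluated at $Q$, and $c_1,c_2$ are the absolute constants \eqref{c12}. The term $k_0$ is the familiar adiabatic force \cite{MS,BCS}. For $n\ge3$ we have $f=\gamma^{-3}(k_0+\delta^2k_2)+O(\delta^4)$.

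\subsection{The main estimate}

Write $\bphi=(\phi,\phi_t)$, $\Psi=\D_t\Phi$ and $\bPhi(m)=(\Phi,\Psi)$, regarded as functions of $y$.

\begin{theorem}\label{main}
Fix $n\ge1$ and $\bar v<1$. There are $\delta_0,c,C>0$ and $v_*<1$, depending only on $F,C_0,n,\bar v$, such that the following holds for $0<\delta\le\delta_0$. Let $m_0=(Y_0,v_0)$ with $|v_0|\le\bar v$, let $1\le T\le\infty$, and put
\[
d=\|\bphi(0)-\bPhi(m_0)\|_E,\qquad T_*=\min(T,1/\alpha),\qquad \nu=d+\delta^{n+1}T_* .
\]
If $\nu T_*\le c$, there is a $C^1$ curve $m(t)$ with $|m(0)-m_0|\le Cd$ and $|v(t)|\le v_*$ such that, for $0\le t<T$,
\begin{gather}
\|\bphi(t)-\bPhi(m(t))\|\le C\nu,\qquad \|\bphi(t)-\bPhi(m(t))\|_E\le C\nu T_*,\label{est1}\\
|\dot m-\ff(m)|\le C(\delta^{n+1}+\nu^2).\label{est2}
\end{gather}
The equation $\phi(t,y)=\pi$ has a solution, and all its solutions lie within $C\nu T_*$ of $Y(t)$.
\end{theorem}

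The estimates contain no exponential factor in time. Since $n$ is arbitrary, $T$ can be any power of $1/\delta$.

We first describe the field near the ansatz. Write \eqref{sgy} as $\dot\bphi=\mathcal X(\bphi)$. The map
\[
\mathcal T(\eta_1,\eta_2)=\sqrt{w(\delta y)}\,\big(\eta_1,\ \eta_2+\tfrac\alpha2\eta_1\big)
\]
and its inverse are uniformly bounded in both norms. A direct calculation shows that $\mathcal T$ conjugates the linearization of $\mathcal X$ at $\bPhi(m)$ to $A-\alpha/2$, where
\begin{equation}\label{A}
A=\begin{pmatrix}0&1\\ \partial_y^2-V&0\end{pmatrix},\qquad V=\cos\Phi+\delta^2\Big(\frac{b'}2+\frac{b^2}4\Big)(Q+\delta s)-\frac{\alpha^2}4 .
\end{equation}
For pairs $z=(u,p)$ define
\[
\Omega(z,z')=\int(up'-pu')\,dy,\qquad h(z,z')=-i\,\Omega(z,\overline{z'}),
\]
where the prime labels the second pair. The form $h$ is Hermitian and bounded on the complexification of $\HH$. The operators $A$ and $\partial_y$ are skew with respect to both forms.

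Let $e_i=\mathcal T\partial_{m_i}\bPhi$ be the tangent vectors. Then $e_i=\sqrt{w(Q)}\,e_i^0+O_{\mathcal S}(\delta)$, where $e_i^0=\partial_{m_i}(K(\gamma s),-v\zeta)$. Integration by parts gives
\begin{equation}\label{orth}
\Omega(z,e_2^0)=-\int\Big[u\,(\zeta+2v\partial_v\zeta)+(p+vu_y)\,\partial_v[K(\gamma s)]\Big]dy .
\end{equation}
In particular $\Omega(e_1^0,e_2^0)=8\gamma^3$, by \eqref{mass}. By Lemma \ref{formal}, the vector $\brho=\mathcal T(\mathcal X(\bPhi)-\ff\cdot\partial_m\bPhi)=\mathcal T(0,-\rho)$ is $O_{\mathcal S}(\delta^{n+1})$. Differentiating its definition, we obtain
\begin{equation}\label{tangent}
\ff\cdot\partial_me_i=(A-\tfrac\alpha2)e_i-\sum_j(\partial_{m_i}\ff^j)\,e_j-\partial_{m_i}\brho .
\end{equation}

The next lemma, proved in Appendix B, provides the adiabatic invariant. Let $D=H^{3/2}\times H^{1/2}$.

\begin{lemma}\label{inv}
Fix $n$ and $v_*<1$. For small $\delta$ there is a family of operators $S(m)$ on the complexified space $\HH$, defined for $|v|\le v_*$, of class $C^1$ in norm and preserving $D$, such that:
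\begin{enumerate}
\item[(i)] $\|S\|+\|\partial_mS\|\le C$;
\item[(ii)] $\|(\ff\cdot\partial_mS-[A,S])z\|\le C\delta^{n+1}\|z\|$ for $z\in D$;
\item[(iii)] $\NN:=\operatorname{Re}h(Sz,z)\ge C^{-1}\|z\|^2$ whenever $\Omega(z,e_1)=\Omega(z,e_2)=0$.
\end{enumerate}
\end{lemma}

The operator $S$ distinguishes positive from negative frequencies. For free waves one would have $S=\sgn(iA)$ and $\NN=\|z\|^2$, which is the energy of each mode divided by its frequency, summed over the modes.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Choice of $v_*$.} Consider the energy of the ansatz,
\[
E(Q,v)=\int w(Q+\delta s)\Big[\tfrac12\Psi^2+\tfrac12\Phi_s^2+\cos\beta\,(1-\cos(\Phi-\beta))\Big]ds=8w(Q)\gamma+O(\delta).
\]
The remainder estimate also holds for derivatives. Using \eqref{shift} and $\Psi=-v\zeta+O_{\mathcal S}(\delta)$, we find
\begin{equation}\label{energy}
\begin{aligned}
\ff\cdot\partial_mE&=\int w\Psi\big[\rho-\alpha\Psi-\Gamma(1-\cos(\Phi-\beta))\big]ds\\
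&=-w(Q)(8\alpha\gamma v^2-2\pi\Gamma v)+O(\alpha\delta+\delta^{n+1}).
\end{aligned}
\end{equation}
Choose $E_1\ge8\gamma(\bar v)\sup w+1$ so large that $8w\gamma\ge E_1-1$ implies $w(8\gamma v^2-2\pi C_0|v|)\ge1$. Then choose $v_*$ with $8\gamma(v_*)\inf w\ge E_1+3$. All constants below refer to $|v|\le v_*$.

\emph{Decomposition.} The matrix $\Omega(e_j,e_i)$ is uniformly invertible. By the implicit function theorem there is a $C^1$ curve $m(t)$ such that
\[
z=\mathcal T(\bphi-\bPhi(m)),\qquad\Omega(z,e_1)=\Omega(z,e_2)=0,
\]
with $|m(0)-m_0|+\|z(0)\|_E\le Cd$. It continues as long as $\|z\|$ is small and $|v|<v_*$. We work on an interval $[0,t_1]\subset[0,T)$ on which $|v|\le v_*$ and $\|z\|\le C_1\nu$. The constant $C_1$ is fixed below, and $c$ is then taken small, with $C_1^2c\le1$. Since $1\le T_*$, we have $\nu\le c$, $\|z\|\le1$ and
\begin{equation}\label{small}
\delta^{n+1}+\|z\|^2\le2\nu/T_* .
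\end{equation}
With $\mu=\dot m-\ff(m)$, the field equation reads
\begin{equation}\label{zeq}
\dot z=(A-\tfrac\alpha2)z+g,\qquad g=\brho+\mathcal R-\sum_j\mu^je_j .
\end{equation}
The nonlinear remainder $\mathcal R$ has only a second component, which is bounded pointwise by $Cu^2$. As $H^{1/2}\subset L^4$, we get $\|\mathcal R\|_E\le C\|z\|^2$.

\emph{The parameters.} Differentiate the orthogonality conditions and use \eqref{tangent}. The terms containing $A$ cancel by skewness, and the terms $\Omega(z,e_j)$ vanish. What remains is
\[
\sum_j\mu^j\big[\Omega(e_j,e_i)-\Omega(z,\partial_{m_j}e_i)\big]=\Omega(\brho+\mathcal R,e_i)-\Omega(z,\partial_{m_i}\brho).
\]
Therefore
\begin{equation}\label{mu}
|\mu|+\|g\|_E\le C(\delta^{n+1}+\|z\|^2)\le C\nu/T_* .
\end{equation}

\emph{The radiation.} By \eqref{zeq} and the skewness of $A$,
\[
\dot\NN=-\alpha\NN+\operatorname{Re}\Big\{h\big((\ff\cdot\partial_mS-[A,S]+\mu\cdot\partial_mS)z,z\big)+h(Sg,z)+h(Sz,g)\Big\}.
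\]
Lemma \ref{inv}, together with \eqref{small} and \eqref{mu}, gives
\[
\dot\NN\le-\alpha\NN+C\frac{\nu}{T_*}\sqrt\NN .
\]
Since $\int_0^te^{-\alpha(t-t')/2}dt'\le2T_*$, we conclude that $\|z\|\le C_2\nu$, where $C_2$ does not depend on $C_1$. We take $C_1=2C_2$.

\emph{The velocity.} Whenever $E\ge E_1$, formulas \eqref{energy} and \eqref{mu} give $\dot E\le-\alpha/2+C\nu/T_*$. If $T_*=1/\alpha$, this is negative for small $c$. If $T_*=T$, the total increase of $E$ above $E_1$ is at most $C\nu<1$. In both cases $E\le E_1+1$, and hence $|v|<v_*$.

Both assumptions made on $[0,t_1]$ have been strictly improved, so they hold on $[0,T)$. This proves \eqref{est2} and the first bound in \eqref{est1}.

\emph{The energy norm.} For $V=1$ the operator $A$ generates a unitary group on $H^1\times L^2$. Treat $(0,(1-V)u)+g$ as a source in \eqref{zeq}. Its energy norm is at most $C\nu$, so Duhamel's formula gives $\|z\|_E\le Cd+C\nu T_*\le C\nu T_*$.

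In particular $|\phi-\Phi|\le C\nu T_*$ pointwise. As $\Phi$ is $O(\delta)$-close to $K(\gamma s)$ in $C^1$, we have $|\Phi(s)-\Phi(0)|\ge C^{-1}\min(|s|,1)$. Together with $\Phi(0)=\pi+O(\delta^{n+1})$ and the limits of $\phi$ at infinity, this proves the last assertion.
\end{proof}

\section{Conservative Case}

For $\alpha=\Gamma=0$ the explicit model \eqref{expl} reduces to
\begin{equation}\label{explc}
\dot Y=v,\qquad\dot v=-\delta\,b\,(1-v^2)+\frac{\pi^2}{12}\delta^3\Big(b^3-\frac12b''\Big).
\end{equation}
Since $\big(w^{-2}(b^2+b')\big)'=-2w^{-2}(b^3-\frac12b'')$, it has the exact first integral
\[
I=w^{-2}\Big[1-v^2-\frac{\pi^2}{12}\delta^2(b^2+b')\Big].
\]
Moreover $\delta^2(b^2+b')=\delta^2w''/w=\frac12\F''(x_0)$. In the original variables the motion is thus given by one quadrature,
\begin{equation}\label{quad}
\dot x_0^2=\F(x_0)\Big[1-\frac{\pi^2}{24}\F''(x_0)-I\,\F(x_0)\Big].
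\end{equation}
For $\F=1+\varepsilon\sin\delta x$ we have $\F''=\delta^2(1-\F)$, and \eqref{quad} becomes
\[
\dot x_0^2=\Big(1-\frac{\pi^2\delta^2}{24}\Big)\F\,(1-\tilde I\F),
\]
with another constant $\tilde I$. On a sinusoidal background of any contrast, the finite width of the kink therefore only rescales time at this order.

\subsection{Kink on a periodic background}

The orbits of the leading-order system lie on the level sets of $w(Q)\gamma(v)$. We call an orbit \emph{regular} if it is a closed curve without equilibria, in the plane or, for periodic $F$, on the phase cylinder. For periodic $F$ this is the case whenever $\gamma^2\F$ is not a critical value of $F$. Both trapped and running kinks are covered. We denote by $x_\pi(t)$ any point at which $\phi=\pi$, which is the definition of the kink position used in \cite{DGK}.

\begin{theorem}\label{cons}
Let $\alpha=\Gamma=0$. Fix an integer $N\ge2$ and a point $(Q_0,v_0)$ on a regular orbit. Let $n=3N$, $m_0=(Q_0/\delta,v_0)$ and $d\le\delta^{n+1}$. Let $\tilde m(t)$ solve \eqref{model} and let $x_0(t)$ be the position given by \eqref{explc}, both starting from $m_0$. Then for small $\delta$ and $0\le t<\delta^{-N}$,
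\[
\|\bphi(t)-\bPhi(\tilde m(t))\|_E\le C\delta^{N+1},\qquad|x_\pi(t)-x_0(t)|\le C\delta^3(1+\delta t).
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with $T=\delta^{-N}$. Then $\nu\le2\delta^{2N+1}$ and $\nu T_*\le2\delta^{N+1}$. In the slow time $\tau=\delta t$, the curve $(Q,v)$ obtained there solves $Q'=v$, $v'=f$ up to an error $O(\delta^n)$. By \eqref{energy}, $\D E=O(\delta^n)$.

In an annulus around the orbit, take an angle $\vartheta\in\R/\mathbb Z$ which increases at a positive rate along the leading-order flow. For small $\delta$ the pair $(E,\vartheta)$ is a uniformly smooth coordinate system, and $\D\vartheta\ge C^{-1}$. Integrating at fixed $E$, define
\[
P(E)=\int_0^1\frac{d\vartheta}{\D\vartheta},\qquad\Theta=\frac1{P(E)}\int_0^\vartheta\frac{d\vartheta'}{\D\vartheta}.
\]
Then $\D\Theta=1/P(E)+O(\delta^n)$. Let $E_0,\Theta_0$ be the values at $m_0$, and let $P_0=P(E_0)$. Along both $m$ and $\tilde m$,
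\[
E=E_0+O\big(\delta^n(1+\tau)\big),\qquad\Theta=\Theta_0+\tau/P_0+O\big(\delta^n(1+\tau)^2\big),
\]
where $\Theta$ is lifted to $\R$. Both curves thus remain in the annulus. They stay within $C\delta^n(1+\tau)^2\le C\delta^{N+2}$ of the reference curve $(E_0,\Theta_0+\tau/P_0)$. Since $Y=Q/\delta$, we obtain $|m-\tilde m|\le C\delta^{N+1}$. With \eqref{est1}, this is the first estimate.

The reference curve has period $P_0$ and solves \eqref{explc}, written in slow time, up to $O(\delta^4)$. The exact solution of \eqref{explc} lies on a closed level curve of $I$, so it has some period $P_1$. By Gronwall's inequality the two curves differ by $O(\delta^4)$ on $[0,2P_0]$. Comparing the times at which $\Theta$ has increased by one gives $|P_1-P_0|\le C\delta^4$. By periodicity the curves differ by $O(\delta^4(1+\tau))$ for all $\tau$. Dividing by $\delta$ and using the last assertion of Theorem \ref{main} gives the second estimate.
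\end{proof}

The elementary equation \eqref{quad} thus locates the kink to a small fraction of its width as long as $t\ll\delta^{-4}$. This corresponds to almost $\delta^{-3}$ periods of the motion.

\subsection{Comparison with the model with two degrees of freedom}

The model of \cite{DGK} restricts the Lagrangian to the fields $K\big(\tilde\gamma(x-x_0)/\sqrt{\F(x_0)}\big)$, with $x_0$ and $\tilde\gamma$ as variables. We compare the two models through the frequency $\omega$ of small oscillations in a well. This quantity does not depend on how the kink position is defined.

\begin{proposition}\label{freq}
Let $\alpha=\Gamma=0$, and let $F$ be even with $F''(0)>0$. For small $\delta$, equation \eqref{sg} has a static kink centered at $0$, whose lowest eigenfrequency satisfies
\begin{equation}\label{omega}
\omega^2=\frac{\delta^2}2F''+\frac{\pi^2}{48}\delta^4\big(FF''''-F''^2\big)+O(\delta^6),
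\end{equation}
with all functions evaluated at $0$. The model \eqref{explc} gives the same expansion. The model of \cite{DGK} gives \eqref{omega} without the term $F''^2$.
\end{proposition}

\begin{proof}
From $\partial_Q=\sqrt F\,\partial_X$ we get $b'=\frac12F''-F'^2/(4F)$. Hence $b'(0)=\frac12F''$ and $b'''(0)=\frac12(FF''''-F''^2)$, so that \eqref{omega} means
\begin{equation}\label{omegab}
\omega^2=\delta^2b'(0)+\tfrac{\pi^2}{24}\delta^4b'''(0)+O(\delta^6).
\end{equation}
As $b$ is odd, linearization of \eqref{explc} gives exactly the two displayed terms.

We turn to the field equation. The operator $L$ is invertible on odd functions, and $\delta b(\delta y)K'=O(\delta^2)$ in $L^2$. The contraction principle gives a static solution $\phi_*$ with $\phi_*-K$ odd and $O(\delta^2)$ in $H^2$. The operator $\mathcal L=-\partial_y^2+V$ of \eqref{A}, with $\phi_*$ in place of $\Phi$, equals $L+O(\delta^2)$. It therefore has one simple eigenvalue $\omega^2$ near $0$, and the rest of its spectrum lies above $1/2$.

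Let $u=\sqrt{w(\delta y)/w(0)}\,\phi_*'$, which equals $K'+O(\delta^2)$ in $L^2$. Differentiating the static equation gives $\mathcal Lu=\delta^2b'(\delta y)u$. Consequently $\|(\mathcal L-\delta^2b'(0))u\|_{L^2}=O(\delta^4)$, and the Rayleigh quotient of $u$ is
\[
\delta^2b'(0)+\tfrac12\delta^4b'''(0)\,\frac{\int y^2K'^2}{\int K'^2}+O(\delta^6).
\]
Because of the spectral gap, the eigenvalue differs from this quotient by at most a constant times the squared residual, that is, by $O(\delta^8)$. This proves \eqref{omegab}.

In the model of \cite{DGK}, the mixed kinetic and potential terms vanish at $x_0=0$ by symmetry. The mass there is $8\tilde\gamma/\sqrt F$. With $X=\delta x_0$, the potential is
\begin{align*}
U&=\frac{4\sqrt{F(X)}}{\tilde\gamma}+\frac{2\tilde\gamma}{\sqrt{F(X)}}\int\sech^2\xi\ F\Big(X+\frac{\delta\sqrt{F(X)}}{\tilde\gamma}\xi\Big)d\xi\\
&=4\sqrt{F(X)}\Big[\tilde\gamma+\frac1{\tilde\gamma}\Big(1+\frac{\pi^2}{24}\delta^2F''(X)\Big)\Big]+O(\delta^4),
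\end{align*}
and the expansion may be differentiated. At equilibrium $\tilde\gamma^2=1+\frac{\pi^2}{24}\delta^2F''+O(\delta^4)$, and
\[
\partial_X^2U=\frac{4\tilde\gamma F''}{\sqrt F}+\frac{\pi^2}6\delta^2\sqrt F\,F''''+O(\delta^4).
\]
Multiplying by $\delta^2$ and dividing by the mass gives $\frac12\delta^2F''+\frac{\pi^2}{48}\delta^4FF''''+O(\delta^6)$.
\end{proof}

The model of \cite{DGK} thus overestimates the frequency in every such well, by the relative amount $\frac{\pi^2}{48}\delta^2F''(0)+O(\delta^4)$. The relative error of \eqref{quad} is $O(\delta^4)$. For $\varepsilon=0.1$ and $\delta=\pi/12$ the leading term of the former error is about $1.4\times10^{-3}$, which is consistent with the close agreement reported in \cite{DGK}.

\section{Comment on the choice of initial conditions}

In the conservative case, Theorem \ref{main} covers times of order $1/d$ once $n$ is large. It is therefore useful to have explicit data with small $d$. We give them for a kink released from rest.

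The profile used in \cite{DGK} has the argument
\[
\frac{x-x_0}{\sqrt{\F(x_0)}}=s+\tfrac12\delta\,b(Q)\,s^2+\dots
\]
The quadratic term makes $d$ of order $\delta$ unless $\F'(x_0)=0$, and it cannot be absorbed by a change of width. It disappears if the argument is replaced by $s=\int_{x_0}^x\F^{-1/2}dx'$. More precisely, Appendix A shows that the data
\begin{equation}\label{data}
\phi(0)=\beta+K(s)+\delta G\,(\chi(s)+1)+\delta^2\big[(b'-k_0^2)\psi(s)+G^2\chi_2(s)\big],\qquad\phi_t(0)=0,
\end{equation}
have $d=O(\delta^3)$ for $n\ge3$. The functions $\chi,\psi,\chi_2$ are defined in \eqref{profiles}.

In the conservative case the plain profile $K(s)$ is thus covered up to times of order $\delta^{-2}$, and \eqref{data} up to times of order $\delta^{-3}$. For fixed $a>0$, the terms of \eqref{data} up to first order already give $\nu T_*=O(\delta)$ with $T=\infty$. Theorem \ref{main} then holds for all times.

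\section{Dynamics in the presence of dissipation}

Damping reduces the number of quanta at the rate $\alpha$, while the motion of the kink produces them at a rate smaller than any power of $\delta$. Very weak damping is therefore enough to keep the radiation small forever.

\begin{theorem}\label{diss}
Assume \eqref{par}, $|v_0|\le\bar v$ and $d\le\delta^{n+1}$, and let $\delta$ be small.
\begin{enumerate}
\item[(i)] If $n=3N$ and $\alpha\ge\delta^N$, then the curve $m(t)$ of Theorem \ref{main} exists for all $t\ge0$, and
\[
\|\bphi(t)-\bPhi(m(t))\|_E\le C\delta^{N+1},\qquad|\dot m-\ff(m)|\le C\delta^{3N+1}.
\]
\item[(ii)] Let $n\ge4$, and let $a>0$, $G$ and $(Q_0,v_0)=(\delta Y_0,v_0)$ be fixed. Suppose that the solution of $Q'=v$, $v'=f_0$ with these data converges to an equilibrium $(Q_*,0)$ with $b'(Q_*)>0$. Then for all $t\ge0$ the point $x_\pi(t)$ is within $C\delta^{n-1}$ of the position given by \eqref{model}, and within $C\delta^3$ of the position given by \eqref{expl}, both started from $m_0$.
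\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take $T=\infty$ in Theorem \ref{main}. Then $T_*\le\delta^{-N}$ and $\nu\le2\delta^{2N+1}$.

In (ii) we have $T_*=1/(a\delta)$ and $\nu\le C\delta^n$. Thus $x_\pi$ is within $C\delta^{n-1}$ of the position of $m(t)$. In slow time, $(Q,v)$ solves \eqref{model} up to $O(\delta^n)$ and \eqref{expl} up to $O(\delta^4)$. Both vector fields converge in $C^1$ to the leading-order one as $\delta\to0$.

The linearization $Q''+aQ'+b'(Q_*)Q=0$ of the leading-order system is asymptotically stable. Hence there are a scalar product on $\R^2$, a ball around the equilibrium and $\theta>0$ such that
\[
\langle\mathbf g(q)-\mathbf g(q'),q-q'\rangle\le-\theta\,|q-q'|^2
\]
in this ball, for every vector field $\mathbf g$ that is $C^1$-close to the leading-order one. For small $\delta$ the curves being compared enter the ball by a slow time independent of $\delta$, and they cannot leave it. Up to that time, Gronwall's inequality bounds their distance by a constant times the error in the equation. Afterwards the displayed inequality does the same. Division by $\delta$ gives the bounds on the position.
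\end{proof}

Part (i) applies to any motion, including a kink driven indefinitely along a periodic background. Part (ii) covers, for slowly varying media, two processes simulated in \cite{DGK}. These are the relaxation to the bottom of a well, and the repeated bouncing of a biased kink off a barrier until it comes to rest.

\section{Conclusions and Future Challenges}

A kink in a slowly varying medium of arbitrary contrast is described by a single second-order equation, to any order in $\delta$. For prepared data the description holds on every polynomial time scale, and for all times if there is weak damping. An independent width variable is not needed in this regime, since the position and the velocity determine the shape of the kink. The first correction is explicit, and in the conservative case it leads to the quadrature \eqref{quad}.

The results are asymptotic. We have not estimated $\delta_0$, so we do not claim that the value $\delta=\pi/12$ of \cite{DGK} lies in the proven range, and no simulations were made. The bias current is constant, so abrupt switching is not covered. Data carrying radiation of size $d$ are controlled without damping only up to times of order $1/d$. Going further requires an understanding of the nonlinear processes that change the number of quanta.

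Several extensions seem natural. The construction of $S$ uses a spectral gap and the positivity of the energy in the moving frame, but not integrability. It should therefore apply to kinks with internal modes, such as those of the $\phi^4$ model \cite{GDCK}, and to the slowly time-dependent version of the model in \cite{DGBK}. For analytic $F$ one may also expect exponentially long times, as in the linear theory \cite{Nenciu}.

\section*{Appendix A}

We compute $f_0$ and $f_2$, taking $n\ge3$. Consider a solution of \eqref{model} with proper time $\sigma$. Its proper acceleration is $\gamma^3\dot v=\delta k$, where $k=\gamma^3f=k_0+\delta^2k_2+O(\delta^4)$. Introduce normal coordinates $(\sigma,r)$ by
\[
(t,y)=\big(t(\sigma)+\gamma vr,\ Y(\sigma)+\gamma r\big),\qquad J=1+\delta kr .
\]
Then
\begin{gather*}
\partial_t=\gamma J^{-1}\partial_\sigma-\gamma v\,\partial_r,\qquad\partial_y=-\gamma vJ^{-1}\partial_\sigma+\gamma\,\partial_r,\\
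\partial_t^2-\partial_y^2=(J^{-1}\partial_\sigma)^2-\partial_r^2-\delta kJ^{-1}\partial_r .
\end{gather*}
Equation \eqref{sgy} becomes
\begin{equation}\label{fermi}
-\phi_{rr}+\sin\phi-\delta\,\ell\,\phi_r+\delta G=-(J^{-1}\partial_\sigma)^2\phi-\delta\gamma\big(a+v\,b(Q+\delta\gamma r)\big)J^{-1}\phi_\sigma,
\end{equation}
where
\begin{gather*}
\ell=\frac kJ+a\gamma v+\gamma\,b(Q+\delta\gamma r)=\ell_0+\delta\lambda r+\delta^2\Big[k_2+\big(k_0^3+\tfrac12\gamma^3b''\big)r^2\Big]+O(\delta^3),\\
\ell_0=k_0+\gamma(av+b),\qquad\lambda=\gamma^2b'-k_0^2 .
\end{gather*}

In these coordinates the ansatz \eqref{ansatz} is evaluated at the slow time $\tau+\delta\gamma vr$ and at
\[
s=\gamma r-\delta^{-1}\big[Q(\tau+\delta\gamma vr)-Q(\tau)\big].
\]
For fixed $r$ and fixed state $(Q,v)$ at the point $r=0$, these arguments are smooth in $\delta$, and $s=r/\gamma$ at $\delta=0$. The ansatz therefore has a Taylor expansion $K(r)+\delta\phi_1+\delta^2\phi_2+\dots$. Each $\phi_j$ is a constant plus a Schwartz function of $r$, and $\phi_j(0)=0$ for $j\le n$. By Lemma \ref{formal}, this expansion satisfies \eqref{fermi} through order $\delta^3$, with $\partial_\sigma=\delta\gamma\D$. Since $K(r)$ does not depend on the state, the right side of \eqref{fermi} is $O(\delta^3)$.

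Define $\chi,\psi,\chi_2$ as the bounded solutions, vanishing at $r=0$, of
\begin{equation}\label{profiles}
L\chi=\tfrac\pi4K'-1,\qquad L\psi=rK',\qquad L\chi_2=\tfrac12\chi^2\sin K+\tfrac\pi4\chi' .
\end{equation}
The function $\chi+1$ is even and Schwartz, while $\psi$ and $\chi_2$ are odd and Schwartz.

At first order $L\phi_1=\ell_0K'-G$. Testing against $K'$ gives $\ell_0=\pi G/4$, which is the formula for $k_0$. Then $\phi_1=G\chi$. This is again independent of the state, so the right side of \eqref{fermi} is in fact $O(\delta^4)$. At second order
\[
L\phi_2=\tfrac12\phi_1^2\sin K+\ell_0\phi_1'+\lambda rK',\qquad\text{so that}\qquad\phi_2=\lambda\psi+G^2\chi_2 .
\]
At third order
\[
L\phi_3=\phi_1\phi_2\sin K+\tfrac16\phi_1^3\cos K+\ell_0\phi_2'+\lambda r\phi_1'+\Big[k_2+\big(k_0^3+\tfrac12\gamma^3b''\big)r^2\Big]K' .
\]
Testing against $K'$ gives
\[
8k_2+\tfrac23\pi^2\big(k_0^3+\tfrac12\gamma^3b''\big)+c_1G\lambda+c_2G^3=0,
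\]
where
\begin{equation}\label{c12}
\begin{aligned}
c_1&=\int K'\Big(\chi\psi\sin K+\tfrac\pi4\psi'+r\chi'\Big)dr,\\
c_2&=\int K'\Big(\chi\chi_2\sin K+\tfrac16\chi^3\cos K+\tfrac\pi4\chi_2'\Big)dr .
\end{aligned}
\end{equation}
This is \eqref{expl}. At an instant when $v=0$ we have $r=s$ and $\phi_t=J^{-1}\phi_\sigma$, whose Taylor coefficients vanish through order $\delta^2$. Together with $\beta=-\delta G+O(\delta^3)$, this gives the statement about \eqref{data}.

\section*{Appendix B}

We prove Lemma \ref{inv}. All spaces are complex, $|v|\le v_*$, and $Y$, $Q$, $v$ are treated as independent parameters until the last step.

Let $U_Y$ denote translation by $Y$. We call a family of bounded operators on $\HH$ \emph{admissible} if
\[
B(Y,Q,v)=U_YB(0,Q,v)U_{-Y}
\]
and $B$ is smooth in operator norm, with all derivatives bounded. Its $C^k$ norm is denoted by $|B|_k$. Admissible families form an algebra. They preserve $D$, which is the domain of $\partial_y$, and they satisfy $\partial_YB=-[\partial_y,B]$.

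Let $A_\infty$ and $A_0$ be the operator $A+v\partial_y$ with $V$ replaced by $1$ and by $\cos K(\gamma s)$, respectively. The families
\[
W_0=i(A_0-A_\infty),\qquad W_1=i(A+v\partial_y-A_\infty)
\]
are admissible, and $|W_1-W_0|_k\le C_k\delta$. The operator $W_0$ is compact, since it multiplies by a Schwartz function and acts from $H^{1/2}$ to $H^{-1/2}$.

\paragraph{Step 1: the unperturbed kink.}
Differentiating the traveling wave equation in $Y$ and $v$ gives $A_0e_1^0=0$ and $A_0e_2^0=e_1^0$. Let
\[
Z=\{z\in\HH:\ \Omega(z,e_1^0)=\Omega(z,e_2^0)=0\},\qquad Z^1=Z\cap(H^1\times L^2).
\]
The space $\HH$ is the $h$-orthogonal direct sum of $Z$ and $\operatorname{span}(e_1^0,e_2^0)$, with bounded projections. If $\lambda\ne0$ and $(iA_0-\lambda)z\in Z$, then pairing first with $e_1^0$ and then with $e_2^0$ shows that $z\in Z$.

The Hermitian form $\langle z,z'\rangle_0=h(iA_0z,z')$ extends to $H^1\times L^2$, where
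\[
\langle z,z\rangle_0=\int\Big(|p+vu_y|^2+\gamma^{-2}|u_y|^2+\cos K(\gamma s)\,|u|^2\Big)dy .
\]
Write $u=\xi\zeta+u^\perp$, with $\xi\in\mathbb C$ and $u^\perp$ orthogonal to $\zeta$. By the spectral properties of $L$, the form controls $\|p+vu_y\|_{L^2}^2+\|u^\perp\|_{H^1}^2$. For $z\in Z^1$, formulas \eqref{orth} and \eqref{mass} bound $|\xi|^2$ by the same quantity. Thus, for some $\kappa_0>0$,
\begin{equation}\label{coerc}
\langle z,z\rangle_0\ge\kappa_0\|z\|_E^2\qquad(z\in Z^1).
\end{equation}

Suppose that $iA_0z=\lambda z$ with $0\ne z\in D$ and $\lambda\ne0$. Then $z\in Z^1$ and $\langle z,z\rangle_0=\lambda h(z,z)$. Since $|h(z,z')|\le\|z\|_E\|z'\|_E$, the eigenvalue $\lambda$ is real and $|\lambda|\ge\kappa_0$. We fix $\omega_0=\frac12\min(\kappa_0,1-v_*)$. Then $iA_0$ has no eigenvalue on the line $\omega_0+i\R$.

\paragraph{Step 2: the sign operator.}
The operator $\Lambda_\infty=iA_\infty-\omega_0$ is a self-adjoint Fourier multiplier on $\HH$ with domain $D$. At wave number $q$ its eigenvalues are $\pm\sqrt{1+q^2}-vq-\omega_0$. Their moduli are at least $\frac12(1-v_*)\sqrt{1+q^2}$, and $S_\infty=\sgn\Lambda_\infty$ does not depend on $v$. Put $R_\infty(\sigma)=(\Lambda_\infty-i\sigma)^{-1}$ for $\sigma\in\R$. The operators $\partial_yR_\infty$ are uniformly bounded, so $|R_\infty(\sigma)|_k\le C_k(1+|\sigma|)^{-1}$.

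By Step 1 and the Fredholm alternative, $1+R_\infty(\sigma)W_0$ is invertible. Its inverse is uniformly bounded, by a Neumann series for large $|\sigma|$ and by continuity on the remaining compact set of $(\sigma,v)$. Let $W$ be admissible with $|W-W_0|_0$ sufficiently small, and let $\Lambda=\Lambda_\infty+W$. Then
\[
R_W(\sigma)=(\Lambda-i\sigma)^{-1}=(1+R_\infty W)^{-1}R_\infty,\qquad|R_W(\sigma)|_k\le C_k(1+|\sigma|)^{-1},
\]
where $C_k$ depends on a bound for $|W|_k$. Define
\[
S[W]=S_\infty-\frac1\pi\int_\R R_W(\sigma)\,W\,R_\infty(\sigma)\,d\sigma .
\]
The integral converges absolutely in every norm $|\cdot|_k$, so $S[W]$ is admissible. The resolvent identity gives
\begin{equation}\label{lip}
|S[W]-S[W']|_k=\frac1\pi\Big|\int_\R R_W(W-W')R_{W'}\,d\sigma\Big|_k\le C_k|W-W'|_k .
\end{equation}
For $z\in D$, since $R_W=R_\infty-R_WWR_\infty$,
\begin{equation}\label{sign}
S[W]z=\frac1\pi\,\mathrm{p.v.}\!\int_\R R_W(\sigma)z\,d\sigma=\mathcal J\Lambda z,\qquad\mathcal J=\frac2\pi\int_0^\infty(\Lambda^2+\sigma^2)^{-1}d\sigma .
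\end{equation}

We use the following standard fact on fractional powers \cite[Sec.~1.15]{Triebel}. If a closed, densely defined operator $\mathcal P$ satisfies $\|(\mathcal P+t)^{-1}\|\le C/(1+t)$ for $t\ge0$, then $\frac1\pi\int_0^\infty t^{-1/2}(\mathcal P+t)^{-1}dt$ is a square root of $\mathcal P^{-1}$. It applies to $\mathcal P=\Lambda^2$, because $(\Lambda^2+\sigma^2)^{-1}=R_W(\sigma)R_W(-\sigma)$. Hence $\mathcal J^2=\Lambda^{-2}$. As $\mathcal J$ commutes with $\Lambda^{-1}$, formula \eqref{sign} shows that $S[W]$ commutes with $\Lambda$ on $D$, and that $S[W]^2\Lambda^{-2}=\Lambda^{-2}$. The range of $\Lambda^{-2}$ is dense, so $S[W]^2=1$.

\paragraph{Step 3: positivity.}
Let $\Sigma=S[W_0]$. By Step 1 the resolvents $R_{W_0}$ preserve $Z$, and hence so does $\Sigma$. They also map $Z^1$ into $Z\cap(H^2\times H^1)$. On this domain $iA_0$ is symmetric with respect to $\langle\cdot,\cdot\rangle_0$, and the operators $iA_0-\omega_0\pm i$ map onto $Z^1$. So $iA_0$ is self-adjoint on $Z^1$. By \eqref{coerc},
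\[
\langle z,z\rangle_0=h(iA_0z,z)\le\kappa_0^{-1}\langle A_0z,A_0z\rangle_0^{1/2}\langle z,z\rangle_0^{1/2},
\]
so its spectrum avoids $(-\kappa_0,\kappa_0)$. The spectral theorem and \eqref{sign} give $\Sigma=\sgn(iA_0-\omega_0)=\sgn(iA_0)$ on $Z^1$. Therefore
\[
h(\Sigma z,z)=\big\langle|iA_0|^{-1}z,z\big\rangle_0\ge0 .
\]
By density, $h(\Sigma\,\cdot,\cdot)$ is a bounded nonnegative Hermitian form on $Z$. For $z,z'\in Z$, the identity $\Sigma^2=1$ and the Cauchy--Schwarz inequality for this form give
\[
|h(z',z)|=|h(\Sigma(\Sigma z'),z)|\le C\|z'\|\,h(\Sigma z,z)^{1/2}.
\]
Now $\|z\|$ is the supremum of $|h(z',z)|$ over unit vectors $z'\in\HH$, and the component of $z'$ in $\operatorname{span}(e_1^0,e_2^0)$ does not contribute. Hence
\begin{equation}\label{pos}
h(\Sigma z,z)\ge C^{-1}\|z\|^2\qquad(z\in Z).
\end{equation}

\paragraph{Step 4: iteration.}
Starting from $B_0=0$, define
\[
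S_j=S[W_1-iB_j],\qquad B_{j+1}=\tfrac12\delta\,(\D S_j)\,S_j,\qquad 0\le j\le n .
\]
Inductively $|B_j|_k\le C_k\delta$, so these families are well defined for small $\delta$. By \eqref{lip},
\[
|B_{j+1}-B_j|_k\le C_k\delta\,|B_j-B_{j-1}|_{k+1},\qquad\text{and hence}\qquad|B_{n+1}-B_n|_0\le C\delta^{n+1}.
\]
Differentiating $S_j^2=1$ shows that $\D S_j$ anticommutes with $S_j$. Thus $[B_{j+1},S_j]=\delta\,\D S_j$. By Step 2, $S_j$ commutes with $A+v\partial_y-B_j$. Consequently
\[
\delta\,\D S_n-[A+v\partial_y,S_n]=[B_{n+1}-B_n,S_n]=O(\delta^{n+1}).
\]

Set $S(m)=S_n(Y,\delta Y,v)$. Property (i) holds by admissibility. Since $\ff\cdot\partial_mS=-[v\partial_y,S_n]+\delta\,\D S_n$, the last display is (ii). Finally, $\|S-\Sigma\|\le C\delta$ by \eqref{lip}, and a vector $z$ that is $\Omega$-orthogonal to $e_1,e_2$ lies within $C\delta\|z\|$ of $Z$. So (iii) follows from \eqref{pos} for small $\delta$. \qed

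\end{document}
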